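\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr W}
\newcommand{\Wm}{\mathscr W^{\mathfrak m}}
\newcommand{\R}{\mathscr R}
\newcommand{\K}{\mathscr K}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathscr O}
\newcommand{\C}{\mathbb C}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Local cohomology of IC modules]{Local cohomology of intersection cohomology modules with Schubert support}
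\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Hermitian symmetric space. We determine the composition factors and their weights for the local cohomology of every simple Borel-equivariant $\mathscr D_X$-module, with support in any locally closed union of Schubert cells. The answer is a Hochster-type formula that does not depend on the Lie type. When the support is a Schubert variety, it is a count of chains of sets of orthogonal roots, with no cancellation. The case of the structure sheaf and a Schubert variety is a recent theorem of Perlman. On an arbitrary flag variety, we calculate the same invariants for the structure sheaf by a complex built from the Bruhat graph. We also show that, for general simple modules on complete flag varieties, the Betti numbers of every simplicial complex occur as multiplicities.
\end{abstract}

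\maketitle

\section{Introduction}

\subsection{Overview}
Let $G$ be a simple complex algebraic group, with Borel and parabolic subgroups $B\subseteq P$, and let $X=G/P$. The simple $B$-equivariant $\mathscr D_X$-modules are the intersection cohomology modules $\IC_{Z_w}$ of the Schubert varieties $Z_w$. Each underlies a pure Hodge module $\IC^H_{Z_w}$ of weight $d_w=\dim Z_w$. For a locally closed subvariety $i:Y\hookrightarrow X$, the local cohomology sheaves
\[
\HH^q_Y(\IC^H_{Z_w})=H^q(i_*i^!\IC^H_{Z_w})
\]
are mixed Hodge modules \cite{Sai}. If $Y$ is $B$-stable, then their composition factors are again of the form $\IC_{Z_t}$. One would like to know which factors occur, how often, and in which weights.

Most of what is known concerns the structure sheaf, that is, the case $Z_w=X$. Perlman solved this case for Schubert varieties $Y$, first in Grassmannians \cite{P2} and then in all compact Hermitian symmetric spaces \cite[Theorem A]{P3}. These are the spaces $G/P$ for which $P$ is maximal and has abelian unipotent radical. Other simple modules were considered by L\H{o}rincz--Raicu \cite[Theorem 1.1]{LR}, who found the composition factors when both $Y$ and the support of the module are generic determinantal varieties. The weights in that setting are given in \cite[Theorem 3.1]{P1}.

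Our first result extends \cite[Theorem A]{P3} from $\OO_X$ to all simple modules.

\begin{thmx}\label{thmA}
Let $Z_x$ and $Z_w$ be Schubert varieties in a compact Hermitian symmetric space. For all $p,q\in\mathbb Z$ we have
\[
\Gr^W_p\HH^q_{Z_x}(\IC^H_{Z_w})\cong
\bigoplus_{\xi\in\mathscr B_{x,w}(q,p)}
\IC^H_{Z_\xi}\left(\frac{\dim Z_\xi-p}{2}\right),
\]
where $\mathscr B_{x,w}(q,p)$ is the finite set defined in \eqref{eq:B}, in terms of the root system alone.
\end{thmx}

This is a special case of Theorem~\ref{thmB}, in which $Y$ is any locally closed union of Schubert cells. Theorem~\ref{thmC} describes what happens when $X$ is not Hermitian symmetric.

The method of \cite{P2,P3} is to resolve $\OO_X$ by the Grothendieck--Cousin complex, whose differentials only involve adjacent cells. A general $\IC_{Z_w}$ has local cohomology along a cell in several degrees. The resolution is then replaced by a spectral sequence, with differentials between cells that are far apart. We do not calculate these differentials. We show instead that a purity property, together with an exchange property of orthogonal roots, forces a decomposition into Koszul complexes that is compatible with all supports at once (Theorem~\ref{thm:koszul}). The purity is proved on orbits of parabolic subgroups, using Braden's theorem \cite{Bra} and wall-crossing functors.

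We take from \cite{P3} the description of the dual Verma modules containing a given simple module, which builds on \cite{ES,CIS}. The idea of splitting weighted pieces into Koszul complexes also comes from \cite{P2,P3}, where only simple roots appear as Koszul variables. Braden's theorem was used for restrictions to Levi subgroups in a similar way by Grojnowski--Haiman \cite{GH}.

\subsection*{Organization}
Sections~\ref{sec:chains} and~\ref{sec:introgeneral} complete the statement of results, and Section~\ref{sec:prelim} contains background. The decomposition into Koszul complexes is established in Section~\ref{sec:koszul}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:lc}, and Theorem~\ref{thmC} in Section~\ref{sec:general}.

\subsection{Chains of orthogonal roots}\label{sec:chains}
We index Schubert varieties as in \cite{P3}. Let $\Phi\supseteq\Phi^+\supseteq\Pi$ be the roots, positive roots, and simple roots. Let $\W$ be the Weyl group, with longest element $w_0$ and invariant inner product $\langle-,-\rangle$, and put $\gamma^\vee=2\gamma/\langle\gamma,\gamma\rangle$. Let $\W_{\mathfrak m}$ be the Weyl group of $P$, and let $\Wm$ be the set of shortest representatives of $\W_{\mathfrak m}\backslash\W$. For $y\in\Wm$, the cell $O_y=Bw_0y^{-1}P/P$ has codimension $\ell(y)$ and closure $Z_y$. Thus $Z_e=X$, and $Z_y\subseteq Z_x$ if and only if $x\leq y$. For vectors in $\mathbb R\Phi$, we write $\delta\leq\delta'$ if $\delta'-\delta$ is a nonnegative real combination of simple roots.

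Suppose that $X$ is Hermitian symmetric. Let $\varpi$ be the fundamental coweight with stabilizer $\W_{\mathfrak m}$, and set $\lambda_y=y^{-1}\varpi$. Call two roots \defi{linked} if they are not orthogonal or are both long, where all roots of a simply laced system count as short. Following \cite{ES,CIS}, a set $\Omega\subseteq\Phi^+$ is \defi{admissible} if:
\begin{enumerate}
\item[(a)] no two distinct members of $\Omega$ are linked;
\item[(b)] whenever $\gamma\in\Omega$ is linked to a positive root $\beta<\gamma$, some $\zeta\in\Omega$ with $\zeta<\gamma$ is also linked to $\beta$.
\end{enumerate}
For $t\in\Wm$, there is a greatest admissible set $\R_t$ on which $\langle\lambda_t,-\rangle$ takes the value $-1$ \cite[Lemma 3.4]{P3}. We regard $\R_t$ as a poset under $\leq$. For $A\subseteq\R_t$, define $\sigma_A$, the element $t^A\in\Wm$, and an order ideal $K_t(A)$ by
\[
\sigma_A=\sum_{\gamma\in A}\gamma^\vee,\qquad
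\lambda_{t^A}=\lambda_t+\sigma_A,\qquad
K_t(A)=\{\gamma\in\R_t\mid \gamma\not\geq\mu\text{ for all }\mu\in A\}.
\]
So $\lambda_{t^A}$ is obtained from $\lambda_t$ by reflecting in the roots of $A$.

A \defi{chain from $t$ to $w$} is a sequence $\xi=(t;T_0,\ldots,T_k)$, with $k\geq0$, such that:
\begin{enumerate}
\item $T_j\subseteq\R_{t_j}$ for all $j$, where $t_0=t$ and $t_{j+1}=(t_j)^{T_j}$, and we have $t_{k+1}=w$;
\item for $j\geq1$, the set $T_j$ is a nonempty antichain disjoint from $K_{t_{j-1}}(T_{j-1})$.
\end{enumerate}
The first set $T_0$ may be empty, and need not be an antichain. Writing $\min T_0$ for its set of minimal elements, we put
\[
Z_\xi=Z_t,\quad M_\xi=\min T_0,\quad J_\xi=T_0\setminus M_\xi,\quad
|\xi|=\sum_{j=0}^k|T_j|,\quad c(\xi)=|\xi|-|J_\xi|.
\]
A closed $B$-stable subset $Z\subseteq X$ determines a simplicial complex
\[
\Delta_\xi(Z)=\{S\subseteq M_\xi\mid Z_{t^{J_\xi\cup S}}\subseteq Z\}.
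\]
Let $\operatorname{Ch}(w)$ be the set of all chains ending at $w$. The index set of Theorem~\ref{thmA} is
\begin{equation}\label{eq:B}
\mathscr B_{x,w}(q,p)=\big\{\xi\in\operatorname{Ch}(w)\ \big|\ |\xi|=p-d_w,\ \ c(\xi)=q,\ \ \Delta_\xi(Z_x)=\{\varnothing\}\big\}.
\end{equation}
The last condition says that $x\leq t^{J_\xi}$, and that $x\not\leq t^{J_\xi\cup\{\mu\}}$ for all $\mu\in M_\xi$.

Below, $\widetilde H_\bullet(\Delta,\Delta')$ is the homology over $\C$ of the quotient of the augmented chain complexes. The empty face has degree $-1$, and the complex with no faces has no chains.

\begin{thmx}\label{thmB}
Let $X$ be a compact Hermitian symmetric space, let $w\in\Wm$, and let $Y\subseteq X$ be a locally closed union of Schubert cells. For all $p,q\in\mathbb Z$ we have
\[
\Gr^W_p\HH^q_Y(\IC^H_{Z_w})\cong
\bigoplus_{\substack{\xi\in\operatorname{Ch}(w)\\ |\xi|=p-d_w}}
\IC^H_{Z_\xi}\left(\frac{\dim Z_\xi-p}{2}\right)^{\oplus b^q_\xi(Y)},
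\]
where
\[
b^q_\xi(Y)=\dim\widetilde H_{c(\xi)-q-1}\big(\Delta_\xi(\overline Y),\,\Delta_\xi(\overline Y\setminus Y)\big).
\]
\end{thmx}

For $\OO_X$ the chains can be eliminated from the statement (Corollary~\ref{cor:O}). When $Y$ is a single cell, the theorem amounts to a formula for the Kazhdan--Lusztig polynomials of $X$, for which combinatorial rules have long been known \cite{LS,Boe,ES}.

\begin{example}
On a Grassmannian, $\lambda_t$ is recorded by a word in two signs. Read $-$ as an opening parenthesis and $+$ as a closing one. Then $\R_t$ consists of the roots $ij=\epsilon_i-\epsilon_j$ given by the matched pairs, ordered by nesting, and $t^A$ is obtained by reversing the pairs in $A$.

In $\Gr(2,4)$, let $w=({+}{-}{+}{-})$, so that $Z_w$ is the singular divisor. There are six chains ending at $w$:
\begin{gather*}
({+}{-}{+}{-};\varnothing),\qquad ({-}{+}{+}{-};\{12\}),\qquad ({+}{-}{-}{+};\{34\}),\\
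({-}{+}{-}{+};\{12,34\}),\qquad ({-}{-}{+}{+};\{14\}),\qquad ({-}{-}{+}{+};\{23\},\{12,34\}).
\end{gather*}
Let $x=({-}{+}{+}{-})$, so that $Z_x$ is a plane. Only the second and fifth chains have $\Delta_\xi(Z_x)=\{\varnothing\}$. Hence the only nonzero local cohomology module is
\[
\HH^1_{Z_x}(\IC^H_{Z_w})\cong\IC^H_{Z_x}(-1)\oplus\IC^H_{\mathrm{pt}}(-2).
\]

In $\Gr(3,6)$, let $w=({+}{+}{-}{+}{-}{-})$ and $x=({+}{-}{-}{+}{+}{-})$. These correspond to $3\times3$ matrices of rank at most two and at most one. The contributing chains that start at the point $({-}{-}{-}{+}{+}{+})$ are
\[
(\{25,16\}),\qquad(\{34,16\},\{23,45\}),\qquad(\{34,25\},\{12,56\},\{23,45\}).
\]
They give $\IC_{\mathrm{pt}}$ in degrees $1,3,5$, as in \cite[Theorem 1.1]{LR}, with weights $10,12,14$.\hfill$\diamond$
\end{example}

\subsection{Arbitrary flag varieties}\label{sec:introgeneral}
Now let $P$ be any parabolic subgroup. In Section~\ref{sec:BM} we attach to $t\in\Wm$ and $Y$ a finite complex $\mathscr P^\bullet_{t,Y}$ of graded vector spaces. It is obtained from the Bruhat graph by the algorithm of Braden--MacPherson \cite{BM}.

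\begin{thmx}\label{thmC}
\textup{(i)} Let $X=G/P$ be any flag variety, and let $Y\subseteq X$ be a locally closed union of Schubert cells. For all $p,q\in\mathbb Z$ we have
\[
\Gr^W_p\HH^q_Y(\OO^H_X)\cong
\bigoplus_{\substack{t\in\Wm,\ k\geq0\\ \dim X+\ell(t)-2k=p}}
\IC^H_{Z_t}\big(k-\ell(t)\big)^{\oplus\dim H^q(\mathscr P^\bullet_{t,Y})_k}.
\]

\textup{(ii)} Let $\Delta$ be a simplicial complex with $m\geq1$ vertices and $n$ facets. The variety of complete flags in $\C^{2(m+1)(n+1)}$ contains Schubert varieties $Z,Z',Z''$ such that
\[
[\HH^q_Z(\IC_{Z'}):\IC_{Z''}]=\dim\widetilde H_{m+n-q-2}(\Delta)\qquad\text{for all }q.
\]
\end{thmx}

Part (i) is a fairly direct application of work of Soergel and Fiebig, and it is not a counting rule. By part (ii), an extension of Theorem~\ref{thmA} to all flag varieties would have to include a counting rule for the Betti numbers of arbitrary simplicial complexes. We do not know whether the same obstruction occurs for $\OO_X$ with support in a single Schubert variety.

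\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:general}, the space $X$ is Hermitian symmetric.

\subsection{Roots and parabolic orbits}
The map $y\mapsto\lambda_y$ is a bijection from $\Wm$ to $\W\varpi$. Since $\varpi$ is minuscule, we have
\begin{equation}\label{eq:minuscule}
\langle\lambda_y,\beta\rangle\in\{-1,0,1\}\quad(\beta\in\Phi),
\qquad\quad x\leq y\iff\lambda_y\leq\lambda_x.
\end{equation}
For $\alpha\in\Pi$, we have $\langle\lambda_y,\alpha\rangle=-1$ exactly when $ys_\alpha<y$, and then $\lambda_{ys_\alpha}=\lambda_y+\alpha^\vee$. The \defi{support} of a vector is the set of simple roots at which it has nonzero coefficient. The support of a set of roots is the union of the supports of its members.

For $I\subseteq\Pi$, let $P_I\supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $-w_0I$. Two cells $O_y$ and $O_z$ lie in the same $P_I$-orbit if and only if $\lambda_z\in\W_I\lambda_y$. The variety $Z_y$ is $P_{\{\alpha\}}$-stable if and only if $\langle\lambda_y,\alpha\rangle\geq0$.

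\subsection{Dual Verma modules and wall-crossing}\label{sec:wall}
Put $L_y=\IC_{Z_y}$ and $N_y=\HH^{\ell(y)}_{O_y}(\OO_X)$. The module $N_y$ is the direct image of the structure sheaf of $O_y$. It has socle $L_y$ and underlies a mixed Hodge module.

\begin{prop}[{\cite{CIS}, \cite[Proposition 2.3, Lemma 3.5]{P3}}]\label{prop:verma}
The module $L_t$ is a composition factor of $N_y$ if and only if $y=t^A$ for some $A\subseteq\R_t$. In that case it occurs once, as a Tate twist of $\IC^H_{Z_t}$, and its weight exceeds that of $L_y$ by $|A|$.
\end{prop}

Let $\mathscr A$ be the category of regular holonomic $\mathscr D_X$-modules whose composition factors are among the $L_y$. By \cite[Sections 3.3, 3.5]{BGS}, the category $D^b(\mathscr A)$ is equivalent to the derived category of complexes of $\mathscr D_X$-modules with bounded cohomology in $\mathscr A$. Moreover, $\mathscr A$ is equivalent to the principal block of parabolic category $\mathcal O$, and $N_y$ corresponds to the dual parabolic Verma module of highest weight $y\cdot0$.

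For $\alpha\in\Pi$, wall-crossing \cite[Chapters 7, 9]{Hum} therefore gives an exact functor $\Theta_\alpha:\mathscr A\to\mathscr A$. The module $\Theta_\alpha N_y$ has a filtration with quotients $N_y$ and $N_{ys_\alpha}$ if $ys_\alpha\in\Wm$, and is zero otherwise. It follows that
\begin{equation}\label{eq:wall}
[\Theta_\alpha L_z:L_{zs_\alpha}]\neq0\qquad\text{if }zs_\alpha<z.
\end{equation}
Indeed, $L_{zs_\alpha}$ occurs in $\Theta_\alpha N_z$. It does not occur in $\Theta_\alpha L_u\subseteq\Theta_\alpha N_u$ for $u>z$, since the support of that module has codimension at least $\ell(z)$.

\subsection{Weights and supports}
For a mixed Hodge module $\mathscr M$ on $X$, set
\[
V_{t,p}(\mathscr M)=\Hom_{\mathscr D_X}(L_t,\Gr^W_p\mathscr M).
\]
This functor is exact, because $\Gr^W_p$ is exact and pure Hodge modules have semisimple underlying $\mathscr D_X$-modules.

\begin{lemma}\label{lem:braden}
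If $i:U\hookrightarrow X$ is a $P_I$-orbit, then $i^!\IC^H_{Z_w}$ is pure of weight $d_w$. If $U$ is a cell, then its cohomology modules are sums of Tate twists of $\OO_U^H$.
\end{lemma}

\begin{proof}
The orbit $U$ is the attracting set of a component $U_0$ of the fixed locus of a cocharacter defining $P_I$. The retraction $\rho:U\to U_0$ is an affine space bundle, whose fibers are the orbits of the unipotent radical of $P_I$. By equivariance, $i^!\IC^H_{Z_w}\cong\rho^*\rho_*i^!\IC^H_{Z_w}$. The complex $\rho_*i^!\IC^H_{Z_w}$ is a hyperbolic localization, and hyperbolic localization preserves purity of weakly equivariant objects \cite{Bra}. (The comparison isomorphism that proves this is defined by adjunctions, so it lifts to mixed Hodge modules.) The assertion for cells is classical; see \cite{KT}.
\end{proof}

Consider graded vector spaces with a decomposition $E=\bigoplus_{y\in\Wm}E_y$. A linear map between two such spaces is \defi{triangular} if it sends the summand indexed by $y$ into the sum of those indexed by $z\geq y$. We identify a locally closed union of cells $Y$ with its set of indices, which is a convex subset of $\Wm$. A triangular differential on $E$ induces a differential on the subquotient $E(Y)=\bigoplus_{y\in Y}E_y$. The next lemma is our substitute for the Grothendieck--Cousin complex.

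\begin{lemma}\label{lem:model}
Fix $\mathscr M$, $t$, and $p$. There is a finite-dimensional complex $E=\bigoplus_yE_y$ with triangular differential, such that each $E(\{y\})$ has zero differential and
\[
H^q(E(Y))\cong V_{t,p}(\HH^q_Y(\mathscr M))
\]
for every locally closed union of cells $Y$.
\end{lemma}

\begin{proof}
Let $U_y$ be the translate of the opposite big cell centered at the torus fixed point of $O_y$. It is an affine open set containing $O_y$. A cocharacter contracts it to that point, so it meets $O_z$ only if $z\leq y$. For a nonempty totally ordered subset $S\subseteq\Wm$, let $j_S$ be the inclusion of the affine open set $\bigcap_{y\in S}U_y$. Form the complex of mixed Hodge modules
\[
\mathscr C=\bigoplus_S j_{S*}j_S^*\mathscr M[1-|S|],
\]
with the \v Cech differential. Assign the index $\max S$ to the summand $S$, so that the differential is triangular.

Let $j:U\hookrightarrow X$ be an open union of cells. The quotient $\mathscr C(U)$ consists of the terms with $S\subseteq U$, and each of these is a derived direct image from $U$. For a point $a\in O_z\subseteq U$, the poset $\{y\in U\mid a\in U_y\}$ has least element $z$, so its order complex is a cone. Taking stalks of the Verdier dual, we see that $\mathscr M\to\mathscr C(U)$ is a quasi-isomorphism over $U$. Thus $\mathscr C(U)$ represents $j_*j^*\mathscr M$, compatibly with restriction. Writing $Y=U\setminus U'$ with $U'\subseteq U$ open unions of cells, it follows that $\mathscr C(Y)=\ker(\mathscr C(U)\to\mathscr C(U'))$ has cohomology $\HH^\bullet_Y(\mathscr M)$.

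Apply $V_{t,p}$ to $\mathscr C$. If a diagonal block of the differential is nonzero, cancel a nonzero entry in it by Gaussian elimination. The new differential is triangular. For convex $Y$, this performs a Gaussian elimination on $E(Y)$ if $Y$ contains the index of the block, and does not change $E(Y)$ otherwise. Repeat until all diagonal blocks vanish.
\end{proof}

\section{Decomposition into Koszul complexes}\label{sec:koszul}

Throughout this section we fix $t\in\Wm$ and write $K(A)=K_t(A)$. For $A,A'\subseteq\R_t$, we write $A\preceq A'$ if $\sigma_A\leq\sigma_{A'}$. By \eqref{eq:minuscule}, this is equivalent to $Z_{t^A}\subseteq Z_{t^{A'}}$.

\subsection{Linear complexes}
A \defi{linear complex} is a finite-dimensional chain complex $C=\bigoplus_{A\subseteq\R_t}C_A$ with triangular differential, in which $C_A$ has index $t^A$ and homological degree $|A|$. Thus the differential maps $C_A$ into the sum of the $C_{A'}$ with $A'\preceq A$ and $|A'|=|A|-1$.

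For $T\subseteq\R_t$, let $\K_T$ be the linear complex with basis
\[
\{e_A\mid T\setminus\min T\subseteq A\subseteq T\},
\]
and with the Koszul differential, which deletes elements of $\min T$ with alternating signs. For an order ideal $K\subseteq\R_t$ and $J\subseteq\R_t\setminus K$, put
\[
Q(J,K)=\{J\cup S\mid S\subseteq K\},\qquad
\chi_{J,K}(C)=\sum_{S\subseteq K}(-1)^{|S|}\dim C_{J\cup S}.
\]
The set $Q(J,K)$ is convex for $\preceq$, by Lemma~\ref{lem:order}(iii) below.

\begin{theorem}\label{thm:koszul}
Let $C$ be a linear complex. Suppose that, for each $T\subseteq\R_t$, the homology of $C(Q(T,K(T)))$ is concentrated in degree $|T|$. Then there is a triangular isomorphism of complexes
\[
\bigoplus_{T\subseteq\R_t}\K_T^{\oplus m_T}\xrightarrow{\ \sim\ }C,\qquad m_T=\chi_{T,K(T)}(C).
\]
\end{theorem}

\subsection{The poset $\R_t$}
We prepare for the proof with three lemmas on roots.

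\begin{lemma}\label{lem:orth}
Let $K\subseteq\R_t$ be admissible.
\begin{enumerate}
\item[(i)] The vector $\lambda_t+\frac12\sigma_K$ is orthogonal to $\supp K$.
\item[(ii)] Every root in $\R_t\setminus K$ is orthogonal to $\supp K$.
\end{enumerate}
The admissible subsets of $\R_t$ are exactly its order ideals. If $K$ is one of them and $J\subseteq\R_t\setminus K$, then $K$ is also an order ideal of $\R_{t^J}$.
\end{lemma}

\begin{proof}
Put $\nu=\lambda_t+\frac12\sigma_K$. For every choice of signs, $\nu+\frac12\sum_{\gamma\in K}\pm\gamma^\vee$ lies in $\W\varpi$. So \eqref{eq:minuscule} gives
\begin{equation}\label{eq:ineq}
|\langle\nu,\beta\rangle|+\frac12\sum_{\gamma\in K}|\langle\gamma^\vee,\beta\rangle|\leq1\qquad(\beta\in\Phi).
\end{equation}
Let $\gamma\in K$, and let $\beta$ be a positive root with $s_\gamma\beta<0$. We claim that $\langle\nu,\beta\rangle=0$. This is clear from \eqref{eq:ineq} if $\langle\gamma^\vee,\beta\rangle\geq2$. Otherwise $\langle\gamma^\vee,\beta\rangle=1$ and $\gamma-\beta=-s_\gamma\beta$ is positive. By (b), some $\zeta\in K\setminus\{\gamma\}$ is linked to $\beta$. If $\zeta$ and $\beta$ were both long, then $\gamma$ would be short by (a), contradicting $\langle\gamma^\vee,\beta\rangle=1$. Thus $\langle\zeta^\vee,\beta\rangle\neq0$, and the claim again follows from \eqref{eq:ineq}.

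The inversions of a Weyl group element span the same space as the simple roots in a reduced word for it. For $s_\gamma$ this space contains $\gamma$, and hence contains $\supp\gamma$. This proves (i).

For $J\subseteq\R_t\setminus K$, the vector $\lambda_{t^J}$ takes the value $-1$ on $K$, so $K\subseteq\R_{t^J}$. Applying (i) to $t$ and to $t^{\{\gamma\}}$ and subtracting, we get (ii). By (ii), no root of $\R_t\setminus K$ lies below a root of $K$, so $K$ is an order ideal. Conversely, order ideals inherit (a) and (b). The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\mu,\gamma\in\R_t$.
\begin{enumerate}
\item[(i)] If $\mu$ and $\gamma$ are incomparable, then their supports are disjoint.
\item[(ii)] If $\mu<\gamma$, then $\mu^\vee\leq\gamma^\vee$.
\item[(iii)] If $\sum_{\zeta\in\R_t}a_\zeta\zeta^\vee\geq0$ and $K$ is an order ideal, then $\sum_{\zeta\notin K}a_\zeta\zeta^\vee\geq0$.
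\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:orth}(ii), applied to principal ideals, each root is orthogonal to the support of the other. In particular, $\supp\mu\not\subseteq\supp\gamma$. If the supports met, then connectedness would give $\alpha\in\supp\mu\setminus\supp\gamma$ adjacent to $\supp\gamma$. Then $\langle\gamma,\alpha\rangle<0$, a contradiction.

(ii) This is immediate unless $\gamma$ is long and $\mu$ is short, so assume we are in that case. In type $\mathsf B$ we have $\lambda_t=\pm\epsilon_i$. Then $\mu=\epsilon_i$ is not orthogonal to $\gamma$, so this type does not occur. In type $\mathsf C$, suppose that $\mu=\epsilon_i+\epsilon_j$ with $i<j$. By (b), some $\zeta<\mu$ in $\R_t$ is linked to $2\epsilon_j$. By (a), it is short and orthogonal to $\mu$, so $\zeta=\epsilon_i-\epsilon_j$. This gives $\langle\lambda_t,2\epsilon_i\rangle=-2$, which is impossible. Therefore $\mu=\epsilon_i-\epsilon_j$, and $\mu^\vee$ is the sum of the simple coroots indexed by its support. Since $\supp\mu\subseteq\supp\gamma$, we get $\mu^\vee\leq\gamma^\vee$.

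(iii) Put $I=\supp K$. Write the second sum as $\delta_1+\delta_2$, where $\delta_1$ is supported in $I$ and $\delta_2$ in $\Pi\setminus I$. The hypothesis gives $\delta_2\geq0$. By Lemma~\ref{lem:orth}(ii), we have $\langle\delta_1,\alpha\rangle=-\langle\delta_2,\alpha\rangle\geq0$ for $\alpha\in I$. The inverse Cartan matrix of $I$ has nonnegative entries, so $\delta_1\geq0$.
\end{proof}

The following exchange property is the reason that the complexes $\K_T$ appear.

\begin{lemma}\label{lem:exchange}
If $A\preceq T$ and $|A|<|T|$, then $A\preceq T\setminus\{\mu\}$ for some $\mu\in\min T$.
\end{lemma}

\begin{proof}
We prove the following claim. If $\delta=\sum_{\gamma\in\R_t}a_\gamma\gamma^\vee\geq0$, where the $a_\gamma$ are integers with positive sum, then $\delta\geq\mu^\vee$ for some $\mu$ with $a_\mu>0$. Applied to $\sigma_T-\sigma_A$, this yields $\mu\in T$ with $A\preceq T\setminus\{\mu\}$. By Lemma~\ref{lem:order}(ii), we may then replace $\mu$ by a minimal element of $T$ below it.

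We use induction on the number of nonzero $a_\gamma$. Let $\zeta$ be minimal with $a_\zeta\neq0$. Lemma~\ref{lem:order}(iii), for the ideal generated by $\zeta$, gives $\delta'=\delta-a_\zeta\zeta^\vee\geq0$. If $a_\zeta>0$, take $\mu=\zeta$.

Suppose $a_\zeta=-k<0$. The coefficients of $\delta'$ have sum at least $k+1$. We can therefore apply the inductive hypothesis $k+1$ times, subtracting a coroot each time, to get
\[
\delta'\geq\mu_0^\vee+\cdots+\mu_k^\vee,\qquad a_{\mu_j}>0.
\]
If some $\mu_j$ is incomparable with $\zeta$, then $\delta$ and $\delta'$ agree on $\supp\mu_j$ by Lemma~\ref{lem:order}(i), so $\delta\geq\mu_j^\vee$. Otherwise $\mu_j>\zeta$ for all $j$, and Lemma~\ref{lem:order}(ii) gives $\delta=\delta'-k\zeta^\vee\geq\mu_0^\vee$.
\end{proof}

\subsection{Completion of the proof}
We first observe that
\begin{equation}\label{eq:chi}
\chi_{J,K}(\K_T)=
\begin{cases}
1,&T\cap K=\varnothing\text{ and }T\setminus\min T\subseteq J\subseteq T,\\
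0,&\text{otherwise}.
\end{cases}
\end{equation}
Indeed, if $T$ meets $K$, then $K$ contains an element of $\min T$, and adding or deleting that element cancels the terms in pairs. Otherwise only $S=\varnothing$ can contribute. When $K=K(J)$, the first case forces $\min T\subseteq J$. Hence $\chi_{J,K(J)}(\K_T)=\delta_{J,T}$.

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Fix $T$ and $c\in C_T$. We first construct a triangular chain map $\K_T\to C$ such that the image of $e_T$ has component $c$ in $C_T$.

For $A\preceq T$, put $M_A=\{\mu\in\min T\mid A\preceq T\setminus\{\mu\}\}$. The elements of $\min T$ have disjoint supports. So, for $S\subseteq\min T$, we have $A\preceq T\setminus S$ if and only if $S\subseteq M_A$. The complex of triangular linear maps $\K_T\to C$ is therefore
\[
F=\bigoplus_{A\preceq T}F_A,\qquad F_A=\bigoplus_{S\subseteq M_A}\Hom(\C e_{T\setminus S},C_A).
\]
Its differential is triangular with respect to $A$, and $F_T=C_T$ is a quotient complex in degree zero. The subquotient $F_A$ is the tensor product of $C_A$ with a Koszul complex on $M_A$, so it is acyclic if $M_A\neq\varnothing$. If $M_A=\varnothing$, then $F_A$ lies in degree $|A|-|T|$, which is nonnegative by Lemma~\ref{lem:exchange}. Thus the kernel of $F\to F_T$ has no homology in degree $-1$, and $c$ lifts to a cycle of degree zero. This is the required map.

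Write $Q_T=Q(T,K(T))$. The space $H_{|T|}(C(Q_T))$ is a quotient of $C_T$, and by hypothesis it has dimension $m_T$. Lift a basis to $C_T$ and apply the construction to each lift. Summing over $T$, we obtain a triangular chain map
\[
\phi:C'=\bigoplus_T\K_T^{\oplus m_T}\longrightarrow C.
\]

We show, by descending induction on $|T|$, that each diagonal block $\phi_T:C'_T\to C_T$ is surjective. By induction, the chain map $C'(Q_T)\to C(Q_T)$ is surjective in degree $|T|+1$. In degree $|T|$ it is $\phi_T$. Thus the image of $\phi_T$ contains all boundaries of $C(Q_T)$ in that degree. It also contains the chosen lifts, so it is all of $C_T$.

Finally, \eqref{eq:chi} gives $\chi_{T,K(T)}(C')=m_T=\chi_{T,K(T)}(C)$ for all $T$. Descending induction on $|T|$ shows that $\dim C'_T=\dim C_T$. Therefore every $\phi_T$ is an isomorphism.
\end{proof}

\section{Local cohomology with Schubert support}\label{sec:lc}

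We now verify the hypothesis of Theorem~\ref{thm:koszul} for the complexes attached to $\IC^H_{Z_w}$, and then determine the multiplicities $m_T$.

\subsection{Support in a parabolic orbit}
Fix $t\in\Wm$, an order ideal $K\subseteq\R_t$, and a subset $J\subseteq\R_t\setminus K$. Put $I=\supp K$ and $y=t^J$, and let $i:U\hookrightarrow X$ be the $P_I$-orbit containing $O_y$. Then
\begin{equation}\label{eq:face}
O_{t^A}\subseteq U\iff A\in Q(J,K).
\end{equation}
Indeed, the reflections in the roots of $K$ belong to $\W_I$. Conversely, if $\sigma_A-\sigma_J\in\mathbb RI$, then Lemma~\ref{lem:orth}(ii) gives $A\setminus K=J$.

For $u\in U$, write $L^U_u=i^!L_u$ and $N^U_u=i^!N_u$. These are $\mathscr D_U$-modules, the first is simple, and $i_*N^U_u=N_u$. Let $\mathscr A_U$ be the category of regular holonomic $\mathscr D_U$-modules with composition factors among the $L_u^U$.

\begin{prop}\label{prop:orbit}
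For $u\in U$ and $n\in\mathbb Z$, the multiplicity $[H^n(i_*L^U_u):L_t]$ is one if $(u,n)=(y,0)$, and is zero otherwise.
\end{prop}

\begin{proof}
Call $z\in\Wm$ \defi{good} if $L_z$ does not occur in $H^n(i_*\mathscr F)$ for any $\mathscr F\in\mathscr A_U$ and $n\neq0$. The first three steps show that $t$ is good.

\smallskip
\noindent\textit{Step 1: passing to simple roots.}
Let $\pi$ be the orthogonal projection onto $\mathbb RI$, and write $\pi\lambda_z=\sum_{\alpha\in I}c_\alpha(z)\alpha^\vee$. By Lemma~\ref{lem:orth}, we have $\pi\lambda_y=\pi\lambda_t=-\frac12\sigma_K$. So all $c_\alpha(t)$ lie in $\frac12\mathbb Z_{\leq0}$. Starting from $z=t$, replace $z$ by $zs_\alpha<z$ as long as there is $\alpha\in I$ with $\langle\lambda_z,\alpha\rangle=-1$ and $c_\alpha(z)\leq-1$. This raises $c_\alpha$ by one, so the coefficients remain in $\frac12\mathbb Z_{\leq0}$.

Let $t'$ be the final element, and put $D=\{\alpha\in I\mid\langle\lambda_{t'},\alpha\rangle=-1\}$. For $\alpha\in D$ we have $c_\alpha(t')\geq-\frac12$ and
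\[
-1=2c_\alpha(t')+\sum_{\beta\in I\setminus\{\alpha\}}c_\beta(t')\langle\beta^\vee,\alpha\rangle.
\]
The terms of the last sum are nonnegative. Hence $c_\alpha(t')=-\frac12$, and $c_\beta(t')=0$ for all neighbors $\beta\in I$ of $\alpha$. In particular, the roots in $D$ are pairwise orthogonal. The vector $\nu=\pi\lambda_{t'}+\frac12\sigma_D$ satisfies $\nu\leq0$. Each $\beta\in\supp\nu$ is orthogonal to $D$, so $\langle\nu,\beta\rangle=\langle\lambda_{t'},\beta\rangle\geq0$. It follows that $\langle\nu,\nu\rangle\leq0$, and therefore
\[
\pi\lambda_{t'}=-\tfrac12\sigma_D.
\]

\smallskip
\noindent\textit{Step 2: $t'$ is good.}
An index $u\in U$ is determined by $\pi\lambda_u$. This vector is $\W_I$-conjugate to $\pi\lambda_{t'}$, so it has the same length as $\frac12\sigma_D$. If $\langle\lambda_u,\alpha\rangle=-1$ for all $\alpha\in D$, then the projection of $\pi\lambda_u$ to $\mathbb RD$ is $-\frac12\sigma_D$, and hence $\pi\lambda_u=-\frac12\sigma_D$. So at most one index $u_0\in U$ has this property.

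For every other $u\in U$, there is $\alpha\in D$ such that $Z_u$ is $P_{\{\alpha\}}$-stable. The modules $H^n(i_*L^U_u)$ and their composition factors are then $P_{\{\alpha\}}$-equivariant. Since $Z_{t'}$ is not $P_{\{\alpha\}}$-stable, $L_{t'}$ occurs in none of them. If $u_0$ exists, this applies to all composition factors of $N^U_{u_0}/L^U_{u_0}$. Thus $L_{t'}$ has the same multiplicity in $H^n(i_*L^U_{u_0})$ as in $H^n(N_{u_0})$, which is zero for $n\neq0$. By induction on the length of $\mathscr F$, the element $t'$ is good.

\smallskip
\noindent\textit{Step 3: $t$ is good.}
It suffices to show that $z$ is good whenever $\alpha\in I$, $zs_\alpha<z$, and $zs_\alpha$ is good. The objects $i_*\mathscr G$, where $\mathscr G$ is a bounded complex with cohomology in $\mathscr A_U$, form the triangulated subcategory generated by the $N_u$ with $u\in U$. This subcategory is preserved by $\Theta_\alpha$. The complex $\mathscr G$ is concentrated in degree zero if and only if $H^n(i_*\mathscr G)$ is supported in $\overline U\setminus U$ for all $n\neq0$. As $\overline U\setminus U$ is closed and $P_I$-stable, the exact functor $\Theta_\alpha$ preserves this condition too.

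Thus, for $\mathscr F\in\mathscr A_U$, we have $\Theta_\alpha i_*\mathscr F\cong i_*\mathscr F'$ with $\mathscr F'\in\mathscr A_U$. If $L_z$ occurs in $H^n(i_*\mathscr F)$, then $L_{zs_\alpha}$ occurs in $H^n(i_*\mathscr F')$ by \eqref{eq:wall}, so $n=0$.

\smallskip
\noindent\textit{Step 4: conclusion.}
Since $t$ is good, the nonnegative function $f(\mathscr F)=[H^0(i_*\mathscr F):L_t]$ is additive on short exact sequences in $\mathscr A_U$. By Proposition~\ref{prop:verma} and \eqref{eq:face}, we have $f(N^U_u)=1$ if $u=t^{J\cup S}$ with $S\subseteq K$, and $f(N_u^U)=0$ otherwise. In particular, $f(L^U_u)=0$ unless $u$ has this form, in which case $u\leq y$. The composition factors of $N^U_y/L^U_y$ have indices $u>y$, so $f(L^U_y)=1$.

Now let $u=t^{J\cup S}$ with $S\neq\varnothing$. Lemma~\ref{lem:orth} gives $S\subseteq\R_y$ and $u=y^S$. Thus $N^U_u$ has both $L_u^U$ and $L^U_y$ as composition factors, and so $f(L^U_u)=0$.
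\end{proof}

\begin{cor}\label{cor:pure}
For every $w\in\Wm$, we have $V_{t,p}(\HH^q_U(\IC^H_{Z_w}))=0$ unless $p=d_w+q+|J|$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:braden}, we have $i^!\IC^H_{Z_w}\cong\bigoplus_q\mathscr F^q[-q]$, where $\mathscr F^q$ is pure of weight $d_w+q$. Let $\mathscr F^q_y$ be its summand with strict support $Z_y\cap U$. By Proposition~\ref{prop:orbit}, the space in question is $V_{t,p}(H^0(i_*\mathscr F^q_y))$.

The module $\mathscr F^q_y$ embeds in the direct image of its restriction to $O_y$, and the cokernel has no factor $L^U_y$. By Proposition~\ref{prop:orbit} again, we may replace $i_*\mathscr F^q_y$ by the direct image to $X$ of this restriction. That direct image is the tensor product of $N_y$ with a pure Hodge structure, and its socle has weight $d_w+q$. The assertion follows from Proposition~\ref{prop:verma}.
\end{proof}

\subsection{Proof of the local cohomology formulas}
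Fix $w\in\Wm$, and let $i_y$ be the inclusion of $O_y$. For an order ideal $K\subseteq\R_y$, define
\[
h_y=\sum_q\operatorname{rank}H^q(i_y^!L_w)\,v^q,\qquad
h^K_y=\sum_{S\subseteq K}(-v)^{|S|}h_{y^S}.
\]

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:braden}, the module $\HH^q_{O_y}(\IC^H_{Z_w})$ is a sum of Tate twists of $N_y$, with socle in weight $d_w+q$. The long exact sequences of local cohomology then show that $\Gr^W_p\HH^q_Y(\IC^H_{Z_w})$ is a sum of Tate twists of the modules $\IC^H_{Z_t}$. The twist is determined by $p$, so it remains to find the multiplicities.

Fix $t$ and $p$, put $r=p-d_w$, and apply Lemma~\ref{lem:model} to $\IC^H_{Z_w}$. By Proposition~\ref{prop:verma}, the summand $E_y$ vanishes unless $y=t^A$, and then it lies in cohomological degree $r-|A|$. Changing degree $q$ to homological degree $r-q$ turns $E$ into a linear complex $C^{t,r}$, and
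\[
\sum_r\dim C^{t,r}_A\,v^r=v^{|A|}h_{t^A}.
\]
By \eqref{eq:face} and Corollary~\ref{cor:pure}, this complex satisfies the hypothesis of Theorem~\ref{thm:koszul}. Hence there is a triangular isomorphism
\begin{equation}\label{eq:decomp}
C^{t,r}\cong\bigoplus_{T\subseteq\R_t}\K_T^{\oplus m(t,T,r)},\qquad
\sum_r m(t,T,r)\,v^r=v^{|T|}\,h^{K_t(T)}_{t^T}.
\end{equation}
Here $K_t(T)$ is an order ideal of $\R_{t^T}$, by Lemma~\ref{lem:orth}.

The number $m(t,\varnothing,r)$ is the Euler characteristic of the whole complex $C^{t,r}$, which corresponds to $Y=X$. So it equals one if $(t,r)=(w,0)$, and zero otherwise. Let $K$ be any order ideal of $\R_t$. Applying $\chi_{\varnothing,K}$ to \eqref{eq:decomp} and using \eqref{eq:chi}, we obtain
\[
h^K_t=\delta_{t,w}+\sum_T v^{|T|}\,h_{t^T}^{K_t(T)},
\]
where $T$ runs over the nonempty antichains of $\R_t$ disjoint from $K$. This holds for every $t$ and $K$, and the recursion terminates because $t^T<t$. Substituting it repeatedly in \eqref{eq:decomp}, we find that $m(t,T,r)$ is the number of chains $\xi$ from $t$ to $w$ with $T_0=T$ and $|\xi|=r$.

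A triangular isomorphism induces an isomorphism on the subquotients attached to $Y$. For a chain $\xi$ as above, $\K_T(Y)$ has basis $e_{J_\xi\cup S}$, where $S\in\Delta_\xi(\overline Y)\setminus\Delta_\xi(\overline Y\setminus Y)$. Up to a shift, it is the relative augmented chain complex of this pair. The face $S$ has simplicial degree $|S|-1$ and cohomological degree $q=r-|J_\xi|-|S|=c(\xi)-|S|$. Therefore $\xi$ contributes $b_\xi^q(Y)$ to $\dim H^q(E(Y))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For a chain $\xi$ starting at $t$, \eqref{eq:minuscule} gives
\[
\Delta_\xi(Z_x)=\{S\subseteq M_\xi\mid\sigma_S\leq\lambda_x-\lambda_t-\sigma_{J_\xi}\}.
\]
The roots in $M_\xi$ have disjoint supports, by Lemma~\ref{lem:order}(i). So this complex either has no faces or consists of all subsets of a single set. Its reduced homology vanishes unless it equals $\{\varnothing\}$, in which case the homology is $\C$ in degree $-1$. Now apply Theorem~\ref{thmB}.
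\end{proof}

\subsection{The structure sheaf}

\begin{cor}\label{cor:O}
Let $Z\subseteq X$ be any union of Schubert varieties. For $J\subseteq\R_t\setminus\Pi$, put $\Delta_{t,J}=\{S\subseteq\R_t\cap\Pi\mid Z_{t^{J\cup S}}\subseteq Z\}$. Then
\[
[\Gr^W_p\HH^q_Z(\OO^H_X):L_t]=
\sum_{\substack{J\subseteq\R_t\setminus\Pi\\ \dim X+\ell(t^J)+|J|=p}}
\dim\widetilde H_{\ell(t^J)-q-1}(\Delta_{t,J}).
\]
\end{cor}

\begin{proof}
Here $w=e$ and $h_y=v^{\ell(y)}$. By (b), the minimal elements of $\R_y$ are its simple roots. Reflecting in one of them lowers the length by one, so $h^K_y=0$ for $K\neq\varnothing$. By \eqref{eq:decomp}, a chain from $t$ to $e$ with first set $T$ exists only if $T=J\cup(\R_t\cap\Pi)$ for some $J\subseteq\R_t\setminus\Pi$. In that case it is unique, and $|\xi|=|T|+\ell(t^T)=|J|+\ell(t^J)$.
\end{proof}

For $Z=Z_x$ this is \cite[Theorem 4.1]{P3}, with $y=t^J$ and $\Omega^+_y=J$ in the notation of that paper.

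\section{Arbitrary flag varieties}\label{sec:general}

\subsection{The structure sheaf and the Bruhat graph}\label{sec:BM}
Let $\mathfrak h$ be the Cartan subalgebra, and let $R=\operatorname{Sym}(\mathfrak h)$, with $\mathfrak h$ in degree one. The Bruhat graph has vertex set $\W$ and an edge $\{y,s_\beta y\}$ labeled $\beta^\vee$ for each $y\in\W$ and $\beta\in\Phi^+$.

For $t\in\W$, the Braden--MacPherson sheaf $\mathscr P=\mathscr P(t)$ is defined by descending induction \cite{BM}. Set $\mathscr P_t=R$, and $\mathscr P_y=0$ unless $y\leq t$. For an edge $E=\{y<z\}$ labeled $\beta^\vee$, set $\mathscr P_E=\mathscr P_z/\beta^\vee\mathscr P_z$. A section is a tuple of elements of the vertex modules whose images agree on the edges. For $y<t$, let $\mathscr P_y$ be the minimal graded free cover of the image of
\[
\Gamma(\{z\mid z>y\},\mathscr P)\longrightarrow\bigoplus_{E=\{y<z\}}\mathscr P_E.
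\]
The module $\Gamma(\mathscr P)$ of global sections surjects onto each $\mathscr P_y$.

Put $\overline{\mathscr P}_y=\mathscr P_y\otimes_R\C$. For a cover $y<z$, the map $\mathscr P_y\to\mathscr P_E$ induces a map $\overline{\mathscr P}_y\to\overline{\mathscr P}_z$. It is compatible with the surjections from $\Gamma(\mathscr P)$, so these maps commute. Multiplying them by the signs of the Bernstein--Gelfand--Gelfand resolution \cite[Chapter 6]{Hum}, we obtain a complex of graded vector spaces with terms
\[
\mathscr P^q_{t,Y}=\bigoplus_{\substack{y\in\W,\ \ell(y)=q\\ Bw_0y^{-1}P/P\subseteq Y}}\overline{\mathscr P}_y.
\]

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(i)}]
By smooth pullback along $G/B\to G/P$, we may assume that $P=B$. The category $\mathscr A$ is then equivalent to the principal block of category $\mathcal O$, and $N_y$ corresponds to the dual of the Verma module $M_y$ of highest weight $y\cdot0$.

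For each cover $y<z$, there is a nonzero morphism $N_y\to N_z$ of mixed Hodge modules \cite[Theorem 3.1]{P2}. It is surjective, being dual to an inclusion of Verma modules. So every $N_y$ is a quotient of $N_e$ as a mixed Hodge module. With the quotient maps, the dual Bernstein--Gelfand--Gelfand resolution is a resolution of $\OO^H_X$ by mixed Hodge modules. Each term is a sum of direct images from cells, so the subquotient $\bigoplus_{y\in Y}N_y[-\ell(y)]$ has cohomology $\HH^\bullet_Y(\OO_X^H)$. Its weighted pieces are sums of Tate twists of the $\IC^H_{Z_t}$ \cite{KT}.

Let $\mathsf P_t$ be the projective cover of $L_t$. We apply the exact functor $\Hom(\mathsf P_t,-)$, noting that $\Hom(\mathsf P_t,N_y)$ is naturally dual to $\Hom(\mathsf P_t,M_y)$. Let $\mathbb V=\Hom(\mathsf P_{w_0},-)$ be Soergel's functor \cite{Soe}. We use the main theorem of \cite{Fie}, which concerns the deformation of category $\mathcal O$ over $R'=R_{(\mathfrak h)}$. There $\mathbb V$ is fully faithful on modules with a Verma flag. It sends the deformation of $\mathsf P_t$ to $\Gamma(\mathscr P)\otimes_RR'$, and the deformation of $M_y$ to the module $R'$ supported at $y$. The space of maps between these deformations is therefore $\Hom_R(\mathscr P_y,R')$.

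Maps out of deformed projectives commute with specialization. Hence $\mathbb V$ identifies $\Hom(\mathsf P_t,M_y)$ with the space of linear forms on $\mathbb V\mathsf P_t=\Gamma(\mathscr P)\otimes_R\C$ that factor through $\overline{\mathscr P}_y$. Moreover, $\mathbb V$ takes each inclusion $M_y\subseteq M_e$ to an isomorphism of one-dimensional spaces. Dualizing, we identify $\Hom(\mathsf P_t,N_y)$ with $\overline{\mathscr P}_y$, compatibly with the quotient maps. The resulting complex is $\mathscr P^\bullet_{t,Y}$.

It remains to compare degrees with weights. The gradings on the modules $\mathbb V\mathsf P_u$, doubled and centered at zero, make $\operatorname{End}(\bigoplus_u\mathsf P_u)$ a Koszul algebra \cite{BGS}. A map from $\mathsf P_t$ to $\mathsf P_e=M_e$ given by a linear form on $(\overline{\mathscr P}_e)_k$ has degree $\ell(t)-2k$ in this algebra. Since the algebra is generated in degrees zero and one, its grading splits the radical filtration of $M_e$. Dually, it splits the socle filtration of $N_e$. By \cite[Section 5]{BB}, the latter is the weight filtration, and it starts in weight $\dim X$.

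Thus the weight filtration on $\Hom(\mathsf P_t,N_e)=\overline{\mathscr P}_e$ is split by the grading, with degree $k$ in weight $\dim X+\ell(t)-2k$. By strictness, the same holds for each quotient $\overline{\mathscr P}_y$. Taking cohomology completes the proof.
\end{proof}

\subsection{Simplicial complexes in complete flag varieties}
Here we use the customary indexing by permutations, so that the Schubert variety $X_z=\overline{BzB/B}$ has dimension $\ell(z)$. Put $r_z(a,b)=\#\{i\leq a\mid z(i)\leq b\}$. The last step of the proof below uses the known fact that every suspension is homotopy equivalent to the independence complex of a bipartite graph \cite{NR}; we include the short homology calculation.

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(ii)}]
Let $[m]$ be the vertex set of $\Delta$, and let $F_1,\ldots,F_n$ be its facets. Put $N=2(m+1)(n+1)$, $a_i=2i(n+1)$, and $b_j=2j(m+1)$. Cut the positions $1,\ldots,N$ into $m+1$ blocks after $a_1,\ldots,a_m$. Cut the values into $n+1$ blocks after $b_1,\ldots,b_n$. The \defi{table} of a permutation records how many positions in each block are sent to each block of values.

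Choose a permutation $u$ whose table has all entries equal to $2$, and such that, for $i\in[m]$ and $j\in[n]$:
\begin{itemize}
\item $u(a_i)$ lies in the first block of values, and $u(a_i+1)$ in the last;
\item $u^{-1}(b_j)$ lies in the first block of positions, and $u^{-1}(b_j+1)$ in the last.
\end{itemize}
At most two of these $2m+2n$ requirements concern any one entry of the table. We can therefore meet them using distinct points of the graph of $u$, and we do so. For $S\subseteq[m]$ and $S'\subseteq[n]$, set
\[
u_{S,S'}=\Big(\prod_{j\in S'}s_{b_j}\Big)\,u\,\Big(\prod_{i\in S}s_{a_i}\Big).
\]
These permutations are distinct, and they have lengths $\ell(u)+|S|+|S'|$. For $i\in[m]$ and $j\in[n]$, they satisfy
\begin{equation}\label{eq:rank}
r_{u_{S,S'}}(a_i,b_j)=r_u(a_i,b_j)-\mathbf 1_S(i)-\mathbf 1_{S'}(j).
\end{equation}
Put $w=u_{[m],[n]}$.

For $i\in[m]$ and $j\in[n]$, let $g(i,j)=2$ if $i\in F_j$, and $g(i,j)=1$ otherwise. Let $g(i,j)=0$ if $i\in\{0,m+1\}$ or $j\in\{0,n+1\}$. The numbers
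\[
2-g(i+1,j+1)+g(i,j+1)+g(i+1,j)-g(i,j)\qquad(0\leq i\leq m,\ 0\leq j\leq n)
\]
are nonnegative, and they have the same row and column sums as the table of $u$. Let $x$ be the longest permutation with this table. Then $r_x(a_i,b_j)=r_u(a_i,b_j)-g(i,j)$. Since $x$ is longest in its parabolic double coset, $z\leq x$ holds if and only if $r_z(a_i,b_j)\geq r_x(a_i,b_j)$ for all $i,j$. By \eqref{eq:rank}, we have $u_{S,S'}\leq x$ exactly when $S\sqcup S'$ is a face of
\[
\Sigma=\{S\sqcup S'\mid S\subseteq F_j\text{ for all }j\in S'\}.
\]

Let $P'$ and $P''$ be the standard parabolic subgroups associated to the $s_{b_j}$ and to the $s_{a_i}$, respectively. The set $U=P'uP''/B$ is smooth and open in $X_w$, and its cells are indexed by the $u_{S,S'}$. Since lengths add, the multiplication map $P'\times^BBuB\times^BP''/B\to U$ is bijective, and hence is an isomorphism. So the cells of $U$ are the strata of a simple normal crossing divisor with $m+n$ components. The deepest stratum is the cell of $u$, and $X_x\cap U$ is the union of the strata indexed by $\Sigma$.

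In local coordinates normal to the cell of $u$, the Cousin complex of $\OO_U$ is the external product of $m+n$ copies of $\C[z^{\pm1}]\to\C[z^{\pm1}]/\C[z]$. Each stratum contributes one copy of $\IC_{X_u}$, in degree $m+n-|S|-|S'|$, and the differential on these copies is the simplicial boundary. Taking the subcomplex supported in $X_x$ gives, as for monomial ideals \cite{AGZ},
\[
[\HH^q_{X_x}(\IC_{X_w}):\IC_{X_u}]=\dim\widetilde H_{m+n-q-1}(\Sigma).
\]

Finally, consider the faces $S\sqcup S'$ of $\Sigma$ with $S\in\Delta$. For fixed $S$, the set $S'$ runs over all subsets of a nonempty set. Filtering by $|S|$, we see that these faces form an acyclic subcomplex. The remaining faces are the nonfaces $S$ of $\Delta$, with $S'=\varnothing$. Therefore
\[
\widetilde H_k(\Sigma)\cong\widetilde H_k(2^{[m]},\Delta)\cong\widetilde H_{k-1}(\Delta),
\]
and we may take $(Z,Z',Z'')=(X_x,X_w,X_u)$.
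\end{proof}

\end{document}
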